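\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bGO}{\mathbf{G}\mathrm{O}}
\newcommand{\bGS}{\mathbf{G}\mathrm{S}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Classification of linear ind-Grassmannians]{A short proof of the classification of linear ind-Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penkov and Tikhomirov classified the direct limits of chains of linear embeddings of ordinary, orthogonal and symplectic Grassmannians. We give a short proof of their theorem. The embeddings are determined from one identity in the Picard group of a variety of lines, and the limits are told apart by the set of points collinear with two given collinear points.

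2020 Mathematics Subject Classification: 14M15, 14A10.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Barth and Van de Ven \cite{BV}, Tyurin \cite{T} and Sato \cite{S}, vector bundles of finite rank on $\mathbf{P}^\infty$ split into line bundles. The search for other ind-varieties with this property (see \cite{PT2}) raised the question of which ind-varieties can be built from ordinary, orthogonal and symplectic Grassmannians by \textit{linear} embeddings, those under which $\OO(1)$ restricts to $\OO(1)$. Penkov and Tikhomirov answered it in \cite[Theorem 2]{PT1}: every such direct limit is isomorphic to exactly one member of an explicit list of the ind-Grassmannians of \cite{DiP}.

In \cite{PT1} a linear embedding is analysed by induction on the dimension of the subspaces, following the images of the families of maximal projective spaces and maximal quadrics. The symplectic case is written out, and the argument then has to be adapted to the other types. The more extensive classification of embeddings by Penkov and Tsanov \cite{PTs} takes this analysis as its starting point. We know of no other proof of the theorem.

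In this note we prove the whole theorem (Theorem 2, Section \ref{classification}) without that induction, and without classifying the maximal projective spaces or quadrics on a Grassmannian. A line on a Grassmannian is a pencil $\{x\mid A\subset x\subset B\}$. A linear embedding sends it to a pencil $\{y\mid \alpha\subset y\subset\beta\}$, and as the line varies we have
$$
\det\alpha^*\otimes\det\beta^*\simeq\det A^*\otimes\det B^*.
$$
The right-hand side is a sum of at most three fundamental weights, usually two, and both factors on the left are globally generated. This leaves very few possibilities, and each of them determines the shape of the embedding. Ordinary, orthogonal and symplectic Grassmannians are handled together, and spinor varieties reduce to them on passing to the variety of lines. The outcome is Theorem 1 (Section \ref{embeddings}), a variant of \cite[Theorem 1]{PT1} restricted to what the classification needs. Coordinates then show that the standard limits are well defined, and one table shows that they are distinct.

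Several ingredients are borrowed. The notion of a standard extension, the replacement of a chain by a chain of intermediate varieties, and the idea of distinguishing the limits by their linear subspaces come from \cite{PT1}, although we use none of the results of that paper. The study of Grassmannians through collinearity goes back to Chow \cite{C}, and the description of their lines is classical, see \cite{LM}. Pulling a bundle back to the family of lines and pushing it down again is familiar from the theory of uniform bundles \cite{OSS}. For a local characterization of standard embeddings by tangent directions of lines see \cite{HM}, and for the isomorphism problem for ind-varieties of generalized flags see \cite{FP}.

\section{Preliminaries}

\subsection{Notation and conventions}\label{notation}
The ground field $\mathbb{F}$ is algebraically closed. In \cite{PT1} its characteristic is $0$; we only need it to be different from $2$. Points of Grassmannians are denoted by $x,y,w,z$ and are regarded as vector spaces. For $x\subset V$, the annihilator of $x$ in $V^*$ is $\Ann x$. If $V$ carries a non-degenerate symmetric or symplectic form $\Phi$, then $x^\perp\subset V$ is the orthogonal space, and $GO(k,V)$, respectively $GS(k,V)$, is the variety of isotropic $k$-dimensional subspaces.

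A \textit{Grassmannian} is a variety $X$ of one of the following four \textit{types}. To each we attach the integers $k\ge1$ and $d=d(X)$.
$$
\begin{array}{lll}
\text{ordinary (A):} & G(k,V), & d=\dim V-k\ge1;\\
\text{symplectic (S):} & GS(k,V), & d=\dim V-2k\ge0 \text{ even};\\
\text{orthogonal (O):} & GO(k,V), & d=\dim V-2k\ge3;\\
\text{spinor:} & GO^+(k,V), & d=\dim V-2k=0,\ k\ge2.
\end{array}
$$
Here $GO^\pm(k,V)$ are the two components of $GO(k,V)$ for $\dim V=2k$. Two subspaces $x,z$ belong to the same component if and only if $k-\dim(x\cap z)$ is even. For a non-degenerate hyperplane $V'\subset V$, the map $x\mapsto x\cap V'$ is an isomorphism
\begin{equation}\label{odd}
GO^+(k,V)\simeq GO(k-1,V').
\end{equation}
Thus the case $\dim V-2k=1$ counts as spinor, and the word ``orthogonal'' is reserved for $d\ge3$. The case $\dim V-2k=2$ of $GO(k,V)$ is excluded, as it is in \cite{PT1}. To \textit{dualize} an ordinary Grassmannian $G(k,V)$ is to identify it with $G(d,V^*)$ by $x\mapsto\Ann x$.

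\subsection{Line bundles}\label{picard}
A family of subspaces of a fixed vector space is a vector bundle, and we often denote it by its typical fibre. For such a family $E$ on a connected projective variety $M$, let $c(E)\in\Pic M$ be the class of $\det E^*$. We write $\Pic M$ additively. The class $c(E)$ is the pullback of the Pl\"ucker class. Hence it is globally generated, and it vanishes only if the subspace $E$ is constant.

We use the following textbook facts on flag varieties $G/P$ of simple groups (see \cite[Part II]{J}). The projections $G/P\to G/P'$ are Zariski locally trivial. If $P'$ is maximal, then $\Pic G/P'\simeq\mathbb{Z}$, with ample generator $\OO(1)$. As $P'$ runs over the maximal parabolic subgroups containing $P$, the pullbacks of these generators form a basis of $\Pic G/P$. We call them the \textit{fundamental classes}. A class is globally generated if and only if its coordinates in this basis are non-negative.

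Let $S_X$ be the tautological bundle on a Grassmannian $X$. Then $\det S_X^*\simeq\OO(1)$, except in the spinor case, where $\det S_X^*\simeq\OO(2)$ in both models \eqref{odd}. Finally, if $\Phi$ is symmetric and $\dim V=2n$, an isotropic subspace $B$ of dimension $n-1$ lies in a unique $B_+\in GO^+(n,V)$ and a unique $B_-\in GO^-(n,V)$. The class $c(B)$ is the sum of the pullbacks of $\OO(1)$ under the two morphisms $B\mapsto B_\pm$.

A morphism of Grassmannians $\phi:X\to Y$ is \textit{linear} if $\phi^*\OO_Y(1)\simeq\OO_X(1)$. A \textit{projective space on} $X$ is a linearly embedded $\PP^r$; for $r=1$ it is a \textit{line}.

\begin{lemma}\label{sections}
Let $X\subset G(k,V)$ be a Grassmannian which is not spinor.

(i) For any vector space $W$, every homomorphism $S_X\to W\otimes\OO_X$ is induced by a linear map $V\to W$.

(ii) Let $X$ be orthogonal, or symplectic with $k\ge2$. A bilinear form $\Psi$ on $V$ which has the same symmetry as $\Phi$ and vanishes on every $x\in X$ is a multiple of $\Phi$.
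\end{lemma}

\begin{proof}
(i) The sections of $S_X^*$ are the sections of the pullback of $\OO_{\PP(V)}(1)$ to $\{([v],x)\in\PP(V)\times X\mid v\in x\}$. This variety is a bundle with connected projective fibres over $\PP(V)$ or over the quadric $GO(1,V)$. Hence $H^0(S_X^*)=V^*$.

(ii) In the orthogonal case $\Psi(v,v)$ vanishes on the irreducible quadric $\Phi(v,v)=0$. In the symplectic case write $\Psi(u,v)=\Phi(Tu,v)$. If $\Phi(u,v)=0$, then $u$ and $v$ lie in some $x\in X$, so $\Psi(u,v)=0$. Thus $Tu\in\mathbb{F}u$ for all $u$, and $T$ is a scalar.
\end{proof}

\subsection{Lines}
For subspaces $A\subset B$ of $V$ of dimensions $k-1$ and $k+1$, put $\ell(A,B)=\{x\in G(k,V)\mid A\subset x\subset B\}$. If $X=GO^+(k,V)$ and $A$ is isotropic of dimension $k-2$, put $\ell(A)=\{x\in X\mid A\subset x\}$.

\begin{lemma}\label{lines}
(i) A linear morphism $\gamma:\PP^1\to X$ is an isomorphism onto a line. If $X$ is spinor, the lines on $X$ are the curves $\ell(A)$. Otherwise they are the pencils $\ell(A,B)$ contained in $X$.

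(ii) The pencil $\ell(A,B)$ lies in $GO(k,V)$ if and only if $B$ is isotropic. It lies in $GS(k,V)$ if and only if $B\subset A^\perp$. In the latter case either $B$ is isotropic, or every isotropic hyperplane of $B$ belongs to $\ell(A,B)$.
\end{lemma}

\begin{proof}
(i) The subbundle $\gamma^*S_X$ of $V\otimes\OO_{\PP^1}$ is a sum of line bundles of degrees $\le0$, and its trivial summands are constant subspaces. If $X$ is not spinor, the total degree is $-1$. Then all $\gamma(t)$ contain a fixed $A$ of dimension $k-1$, and $\gamma$ is a morphism of degree one to $\PP(V/A)$. If $X$ is spinor, the total degree is $-2$, so $\gamma$ maps into some $\ell(A)$. The curve $\ell(A)$ parametrizes a ruling of the quadric surface in $\PP(A^\perp/A)$. It is a conic in the Pl\"ucker embedding, hence a line on $X$, and $\gamma$ maps onto it with degree one.

(ii) The first two claims hold because $B$ is the union of the members $A+\mathbb{F}v$ of the pencil. If $B\subset A^\perp$ and an isotropic hyperplane $w\subset B$ does not contain $A$, then $B=w+A$ is isotropic.
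\end{proof}

For $X=GO^+(k,V)$ and $z\in GO^-(k,V)$, set
$$
\PP_z=\{x\in X\mid\dim(x\cap z)=k-1\}.
$$
The map $H\mapsto H_+$ identifies the space $\PP(z^*)$ of hyperplanes of $z$ with $\PP_z$, and takes the pencil of hyperplanes through $A$ to $\ell(A)$. So $\PP_z$ is a projective space on $X$.

\section{Linear embeddings of Grassmannians}\label{embeddings}

\begin{definition}
Let $X\subset G(k,V)$ and $Y\subset G(l,W)$ be Grassmannians of the same type. A map $\phi:X\to Y$ is a \textit{standard extension} if
$$
\phi(x)=x\oplus W_0
$$
for some isomorphism $W\simeq V\oplus\hat V$ and some subspace $W_0\subset\hat V$. When forms are present, the sum must be orthogonal, the form $\Phi'$ of $W$ must restrict to $\Phi$ on $V$, and $W_0$ must be isotropic.
\end{definition}

Standard extensions are linear embeddings. In the ordinary case they are the strict standard extensions of \cite{PT1}.

For the next two lemmas, let $X\subset G(k,V)$ be orthogonal, or symplectic with $k\ge2$, or ordinary with $k,d\ge2$. This omits only spinor varieties and projective spaces. Let $\phi:X\to G(l,W)$ be an injective linear morphism.

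Let $L$ be the variety of flags $A\subset B$ in $V$ of dimensions $k-1$ and $k+1$, isotropic if $V$ carries a form. In the \textit{Lagrangian} case ($X$ symplectic and $d=0$) we take instead $A$ isotropic and $B=A^\perp$. Then $L$ is a flag variety parametrizing lines $\ell(A,B)$ which cover $X$. Consider the projections
$$
L\overset{p}{\longleftarrow}\Gamma=\{(A,x,B)\mid (A,B)\in L,\ A\subset x\subset B\}\overset{q}{\longrightarrow}X.
$$
The map $p$ is a $\PP^1$-bundle. The fibre of $q$ over $x$ is $\PP(x^*)\times Q_x$, where $\PP(x^*)$ parametrizes the hyperplanes $A\subset x$. According to the case, $Q_x$ is $\PP(V/x)$, or $\PP(x^\perp/x)$, or the quadric in $\PP(x^\perp/x)$, or a point. It is always connected.

Put $a=c(A)$ and $b=c(B)$ in $\Pic L$. By \ref{picard}, the class $a$ is fundamental if $k\ge2$, and is zero if $k=1$. The class $b$ is fundamental (it equals $a$ in the Lagrangian case), with two exceptions for orthogonal $X$:
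\begin{equation}\label{exceptions}
b=2s\ \text{ if } d=3,\qquad b=s_++s_-\ \text{ if } d=4.
\end{equation}
Here $s$ and $s_+\ne s_-$ are fundamental classes different from $a$.

By Lemma \ref{lines}, $\phi$ maps $\ell(A,B)$ isomorphically onto a line $\ell(\alpha,\beta)$. Locally on $L$ we can choose disjoint sections $x_1,x_2$ of $p$, and then $\alpha=\phi(x_1)\cap\phi(x_2)$ and $\beta=\phi(x_1)+\phi(x_2)$. Hence $\alpha$ and $\beta$ are subbundles of $W\otimes\OO_L$. Put $a'=c(\alpha)$ and $b'=c(\beta)$.

\begin{lemma}\label{identity}
$a'+b'=a+b$.
\end{lemma}

\begin{proof}
The morphism $\phi$ induces an isomorphism of $\PP^1$-bundles $\Gamma=\PP(B/A)\to\PP(\beta/\alpha)$ over $L$. Their relative tangent bundles are $\Hom(x/A,B/x)$ and $\Hom(\phi(x)/\alpha,\beta/\phi(x))$. Therefore
$$
2c(x)-p^*(a+b)=2c(\phi(x))-p^*(a'+b')
$$
in $\Pic\Gamma$. Now $c(\phi(x))=c(x)$ by linearity, and $p^*$ is injective.
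\end{proof}

\begin{lemma}\label{reconstruction}
(i) If $a'=a$, there are a subspace $U\subset W$ and a linear surjection $g:U\to V$ such that $\phi(x)=g^{-1}(x)$ for all $x\in X$.

(ii) If $b'=a$, then (i) applies to the morphism $x\mapsto\Ann\phi(x)$, and there are a subspace $U\subset W$ and a linear surjection $g:U\to V^*$ such that $\phi(x)=g^{-1}(\Ann x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
(i) Let $E=\phi^*S_{G(l,W)}$. Since $c(\phi(x))=c(x)$ and $c(\alpha)=c(A)$, the line bundles $\phi(x)/\alpha$ and $x/A$ on $\Gamma$ are isomorphic. This gives a surjection $q^*E\to x/A$. On the fibre $\PP(x^*)\times Q_x$ of $q$, the bundle $x/A$ is the pullback of $\OO_{\PP(x^*)}(1)$, and its space of sections is $x$. Thus $q_*(x/A)=S_X$. By adjunction we obtain a homomorphism $\pi:E\to S_X$ such that the composition
$$
\phi(x)\overset{\pi_x}{\longrightarrow}x\longrightarrow x/A
$$
is onto for every hyperplane $A\subset x$. Hence $\pi$ is surjective.

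The kernel of $\pi$ is a subbundle of $W\otimes\OO_X$ with trivial determinant, so it is a constant subspace $W_0$. By Lemma \ref{sections}(i), the inclusion $S_X\simeq E/W_0\subset(W/W_0)\otimes\OO_X$ comes from a linear map $f:V\to W/W_0$. Thus
\begin{equation}\label{f}
\phi(x)/W_0=f(x)\quad\text{for all }x\in X.
\end{equation}
The map $f$ is injective. Indeed, a non-zero $v\in\ker f$ lies in no $x\in X$, which forces $X$ to be orthogonal and $\Phi(v,v)\ne0$. The reflection $\sigma$ in $v$ then satisfies $f\sigma=f$, so $\phi(\sigma x)=\phi(x)$. But $\sigma x\ne x$ when $x\not\subset v^\perp$, contradicting the injectivity of $\phi$. Now let $U$ be the preimage of $f(V)$ in $W$, and let $g$ be the projection $U\to f(V)\simeq V$.

(ii) Replacing $\phi(x)$ by $\Ann\phi(x)$ replaces $\alpha$ by $\Ann\beta$, and $c(\Ann\beta)=c(\beta)=a$. So (i) applies, and \eqref{f} gives a subspace $W_0\subset W^*$ and an injection $f:V\to W^*/W_0$ with $(\Ann\phi(x))/W_0=f(x)$. Take $U=\Ann W_0$, and let $g:U\to V^*$ be the transpose of $f$.
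\end{proof}

\begin{theorem}
Let $X\subset G(k,V)$ and $Y\subset G(l,W)$ be Grassmannians of the same type, and let $\phi:X\to Y$ be an injective linear morphism. In the orthogonal case assume that $d(X)\ge5$, or that $d(X)=d(Y)$ and $k\ge3$. In the spinor case assume that $k\ge5$. Then at least one of the following holds:

(i) $\phi$ is a standard extension, in the ordinary case possibly after dualizing $Y$;

(ii) $X$ is not orthogonal, and $\phi(X)$ lies in a projective space on $Y$;

(iii) $X$ is orthogonal or symplectic, and $\phi(X)\subset G(l,U)\subset Y$ for an isotropic subspace $U\subset W$;

(iv) $X$ is orthogonal, $k\ge2$, and $\phi(X)$ lies in the $d(Y)$-dimensional quadric $\{y\in Y\mid y\supset A'\}\simeq GO(1,A'^\perp/A')$ for an isotropic subspace $A'$ of dimension $l-1$.
\end{theorem}

\begin{proof}
If $X$ is a projective space, then (ii) holds. We postpone the spinor case to Step 4. In the other cases the notation and lemmas above apply to $X\to Y\subset G(l,W)$.

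\smallskip
\textit{Step 1. Either (iii) holds, or one of $a',b'$ equals $a$ or $0$.}
The classes $a'$ and $b'$ have non-negative coordinates, and their sum is $a+b$. If $b$ is fundamental, it follows that $\{a',b'\}$ is $\{a,b\}$ or $\{0,a+b\}$. There remain the two cases \eqref{exceptions}. In both of them $d(Y)=d(X)$, and $\beta$ is isotropic by Lemma \ref{lines}(ii).

If $d=3$, then $\beta$ takes values in a spinor variety, so $b'$ is divisible by $2$. From $a'+b'=a+2s$ we get $b'=0$ or $a'=a$.

If $d=4$, then $b'=t_++t_-$, where $t_\pm$ is the pullback of $\OO(1)$ under $\beta_\pm:L\to GO^\pm(l+2,W)$. Fix $x\subset B$ and let $A$ run over $\PP(x^*)\simeq\PP^{k-1}$. Then $\beta_\pm$ stays on the line $\ell(\phi(x))$ of $GO^\pm(l+2,W)$, so it is constant, as $k-1\ge2$. On this $\PP^{k-1}$ the class $a$ has degree $1$, while $s_+$ and $s_-$ have degree $0$. Hence $a$ does not occur in $t_+$ or $t_-$. The equality
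$$
a'+t_++t_-=a+s_++s_-
$$
now shows that either $a'=a$ or one of $t_\pm$ is zero. In the latter case the corresponding $\beta_\pm$ is a constant isotropic subspace containing every $\phi(x)$, and (iii) holds.

\smallskip
\textit{Step 2. The case $a'=a$ or $b'=a$.}
For ordinary Grassmannians, Lemma \ref{reconstruction} gives $\phi(x)=g^{-1}(x)$, after dualizing $Y$ if necessary. Choosing a linear section of $g$, we get $\phi(x)=x\oplus\ker g$, which is (i).

For the other two types, identify $V^*$ with $V$ by $\Phi$. Lemma \ref{reconstruction} gives a surjection $g:U\to V$ such that $\phi(x)=g^{-1}(x)$ for all $x$, or $\phi(x)=g^{-1}(x^\perp)$ for all $x$. The subspaces $\phi(x)$ are isotropic, contain $\ker g$ and span $U$. Hence $\ker g$ is orthogonal to $U$, and $\Phi'|_U=g^*\Psi$ for a form $\Psi$ on $V$. This form vanishes on every $x\in X$, so $\Psi=\mu\Phi$ with $\mu\in\mathbb{F}$ by Lemma \ref{sections}(ii).

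If $\mu=0$, then $U$ is isotropic and (iii) holds. If $\mu\ne0$, rescale $g$ so that $\mu=1$. Now $g^{-1}(x^\perp)$ is isotropic only if $x^\perp=x$, so in either case $\phi(x)=g^{-1}(x)$. A linear section of $g$ embeds $V$ isometrically in $W$, and $\phi(x)=x\oplus\ker g$ with $\ker g\subset V^\perp$ isotropic. This is (i).

\smallskip
\textit{Step 3. The case $a'=0$ or $b'=0$.}
By Step 2 we may assume $a\ne0$, that is, $k\ge2$. If $a'=0$, then $\alpha$ is a constant subspace $A'$, and $\phi(X)$ lies in $\{y\in Y\mid y\supset A'\}$. According to the type, this is $\PP(W/A')$, $\PP(A'^\perp/A')$ or $GO(1,A'^\perp/A')$, so (ii) or (iv) holds. If $b'=0$, then $\beta$ is a constant subspace $B'$, and every $\phi(x)$ is a hyperplane of $B'$. In the ordinary case this is (ii). In the other two cases $B'$ is isotropic by Lemma \ref{lines}(ii), because $\dim X>1$, and (iii) holds.

\smallskip
\textit{Step 4. Spinor varieties.}
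Here $l\ge k\ge5$. By Lemma \ref{lines}(i), the formula $\phi(\ell(A))=\ell(\lambda(A))$ defines an injective map
$$
\lambda:GO(k-2,V)\to GO(l-2,W).
$$
It is a morphism, since locally $\lambda(A)=\phi(x_1)\cap\phi(x_2)$ as before. The $\PP^1$-bundle $\{(A,x)\mid x\in\ell(A)\}$ over $GO(k-2,V)$ has relative tangent bundle $\wedge^2(x/A)^*$, of class $c(x)-c(A)$. As in Lemma \ref{identity}, this class equals $c(\phi(x))-c(\lambda(A))$. Hence $c(\lambda(A))=c(A)$, and $\lambda$ is linear.

The source and target of $\lambda$ are orthogonal with $d=4$, and $k-2\ge3$. So the theorem is already proved for $\lambda$. Alternative (iv) is impossible, as $\dim GO(k-2,V)>4$. If $\lambda$ is a standard extension $A\mapsto A\oplus W_0$, then $\phi(x)$ contains $A\oplus W_0$ for every $A\subset x$ of codimension $2$. Thus $\phi(x)=x\oplus W_0$, and (i) holds.

Otherwise all $\lambda(A)$ lie in one maximal isotropic subspace $z$ of $W$. If $z\in Y$, then $z$ lies on every line $\phi(\ell(A))$. So $z=\phi(x)$ for a point $x$ containing every $A\in GO(k-2,V)$, which is absurd. Hence $z$ belongs to the other component. For every $x$ we have $\dim(\phi(x)\cap z)\ge l-2$, and by parity this dimension is $l-1$. Thus $\phi(X)\subset\PP_z$, and (ii) holds.
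\end{proof}

\section{Linear ind-Grassmannians}

We consider ind-varieties $\bX=\varinjlim X_m$ given by chains of closed embeddings of projective varieties. A morphism $\varinjlim X_m\to\varinjlim Y_n$ is a map which restricts on each $X_m$ to a morphism into some $Y_n$. Passing to an infinite subchain does not change the limit.

\begin{definition}
The ind-variety $\varinjlim X_m$ is a \textit{linear ind-Grassmannian} if the $X_m$ are Grassmannians, not necessarily of the same type, the embeddings $X_m\hookrightarrow X_{m+1}$ are linear, and $\dim X_m\to\infty$.
\end{definition}

We introduce the standard examples in coordinates. Fix a type $T$ and a pair $(k,d)$ allowed for it in \ref{notation}. For $T=\mathrm{A}$, take the vector space with basis $e_1,\dots,e_k,u_1,\dots,u_d$. For the other types add basis vectors $f_1,\dots,f_k$, and take the form for which the $(e_i,f_i)$ are mutually orthogonal hyperbolic pairs and the $u_j$ are an orthonormal, respectively symplectic, basis of their orthogonal complement. In the symplectic case $u_{2j-1}$ is paired with $u_{2j}$. Let $X_T(k,d)$ be the Grassmannian of type $T$ in this space which contains the point $\langle e_1,\dots,e_k\rangle$. For $k\le k'$ and $d\le d'$, the standard extensions
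\begin{equation}\label{coordinate}
X_T(k,d)\hookrightarrow X_T(k',d'),\qquad x\mapsto x\oplus\langle e_{k+1},\dots,e_{k'}\rangle,
\end{equation}
form a direct system. Let each of $\kappa,\delta$ be an allowed value or $\infty$, with at least one of them infinite, and with $\delta=0$ in the spinor case. Put
$$
\bX_T(\kappa,\delta)=\varinjlim_{k\le\kappa,\ d\le\delta}X_T(k,d).
$$

\begin{lemma}\label{limit}
Let $X_1\hookrightarrow X_2\hookrightarrow\dots$ be a chain of standard extensions of type $T$, with parameters $(k_m,d_m)$ and with $\dim X_m\to\infty$. Its limit is isomorphic to $\bX_T(\sup k_m,\sup d_m)$.
\end{lemma}

\begin{proof}
Write the $m$-th embedding as $x\mapsto x\oplus W_m$, where $V_{m+1}=V_m\oplus\hat V_m$ and $W_m\subset\hat V_m$. Choose a basis of $V_1$ of the above shape whose $e$-vectors span a point of $X_1$. Choose such a basis of each $\hat V_m$ whose $e$-vectors span $W_m$. When a form is present, this is possible because $\hat V_m$ is non-degenerate and $W_m$ is isotropic. Concatenating these bases turns the chain into a chain of maps \eqref{coordinate}, cofinal in the system defining $\bX_T(\sup k_m,\sup d_m)$.
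\end{proof}

\begin{definition}\label{standard}
The \textit{standard ind-Grassmannians} are
$$
\begin{array}{ll}
\bG(k)=\bX_{\mathrm A}(k,\infty), & 1\le k\le\infty,\\
\bGO(k,\infty)=\bX_{\mathrm O}(k,\infty), & 1\le k\le\infty,\\
\bGO^0(\infty,k)=\bX_{\mathrm O}(\infty,2k), & 2\le k<\infty,\\
\bGO^1(\infty,k)=\bX_{\mathrm O}(\infty,2k+1), & 1\le k<\infty,\\
\bGO^1(\infty,0)=\bX_{\mathrm{spinor}}(\infty,0), & \\
\bGS(k,\infty)=\bX_{\mathrm S}(k,\infty), & 2\le k\le\infty,\\
\bGS(\infty,k)=\bX_{\mathrm S}(\infty,2k), & 0\le k<\infty.
\end{array}
$$
\end{definition}

By Lemma \ref{limit}, these are the ind-varieties which carry the same names in \cite{PT1}. For $\bGO^1(\infty,0)$ one also uses \eqref{odd}, which commutes with the maps $x\mapsto x\oplus W_0$.

Every $\bX_T(\kappa,\delta)$ is isomorphic to a standard ind-Grassmannian. Indeed, the only ones missing from the list are $\bX_{\mathrm S}(1,\infty)\simeq\bG(1)$ and $\bX_{\mathrm A}(\infty,d)\simeq\bG(d)$. The last isomorphism holds because a standard extension stays standard when its source and target are both dualized.

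\section{The classification}\label{classification}

\begin{theorem}[Penkov--Tikhomirov]
A linear ind-Grassmannian is isomorphic, as an ind-variety, to exactly one of the standard ind-Grassmannians of Definition \ref{standard}.
\end{theorem}

\begin{proof}
Let $\bX$ be the limit of linear embeddings $\phi_m:X_m\hookrightarrow X_{m+1}$. We show that $\bX$ is isomorphic to a standard ind-Grassmannian for the following classes of chains, in this order:
\begin{enumerate}
\item[(a)] chains of projective spaces;
\item[(b)] chains of ordinary Grassmannians;
\item[(c)] chains of quadrics $GO(1,V_m)$;
\item[(d)] all chains.
\end{enumerate}
In class (a) the $\phi_m$ are induced by injective linear maps, so $\bX\simeq\bG(1)$.

In the other classes, pass to a subchain in which all $X_m$ have the same type. In the orthogonal case arrange also that $d(X_m)$ is either constant or always at least $5$. If $d(X_m)$ is constant, then $k_m\to\infty$. Thus, after dropping finitely many terms, Theorem 1 applies to every $\phi_m$.

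Suppose that one of the alternatives (ii), (iii), (iv) holds for infinitely many indices $m_1<m_2<\dots$. It provides linearly embedded Grassmannians $Z_i\subset X_{m_i+1}$ with
$$
X_{m_1}\subset Z_1\subset X_{m_2}\subset Z_2\subset\dots
$$
All these inclusions are linear, and $\bX=\varinjlim Z_i$. The chain $(Z_i)$ is of class (a), (b) or (c) for the alternatives (ii), (iii) or (iv) respectively. In class (b) only (ii) is possible, and in class (c) only (iii). So $(Z_i)$ always belongs to a class which has already been treated.

Otherwise we may assume that none of (ii), (iii), (iv) holds for any $m$. Then all $\phi_m$ are standard extensions; in the ordinary case we achieve this by dualizing $X_2,X_3,\dots$ one after another where necessary. Lemma \ref{limit} now shows that $\bX$ is isomorphic to a standard ind-Grassmannian.

Uniqueness is Lemma \ref{distinct} below.
\end{proof}

Call two points \textit{collinear} if they lie on a common line. By Lemma \ref{lines}, distinct points $x,y$ of a Grassmannian are collinear exactly when
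\begin{itemize}
\item $\dim x/(x\cap y)=1$, in the ordinary and symplectic cases;
\item $\dim x/(x\cap y)=1$ and $x+y$ is isotropic, in the orthogonal case;
\item $\dim x/(x\cap y)=2$, in the spinor case.
\end{itemize}
These conditions are unchanged by standard extensions. For distinct collinear points $x,y$, let $N(x,y)$ be the set of points collinear with both.

\begin{lemma}\label{neighbours}
Let $x\ne y$ lie on a line $\ell$ of a Grassmannian $X$. Put $A=x\cap y$, $B=x+y$ and $N=N(x,y)$.

(i) If $X$ is not spinor, then $N$ is the union of $N_A=\{w\in N\mid w\supset A\}$ and $N^B=\{w\in N\mid w\subset B\}$, which meet in $\ell$. Moreover:
\begin{itemize}
\item If $X$ is ordinary, then $N_A=\PP^d$ and $N^B=\PP^k$.
\item If $X$ is symplectic, then $N_A=\PP^{d+1}$. Further, $N^B=\PP^k$ if $B$ is isotropic, and $N^B=\ell$ otherwise.
\item If $X$ is orthogonal, then $N^B=\PP^k$. The set $N_A$ is $\ell$ for $d=3$ and a union of two planes for $d=4$. For $d\ge5$ it is irreducible of dimension $d-2$ and contains non-collinear points.
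\end{itemize}

(ii) If $X$ is spinor and $k\ge4$, then $N$ is closed and irreducible, has dimension at least $k-1$, and contains non-collinear points.
\end{lemma}

\begin{proof}
(i) If $w\in N$ does not contain $A$, then $w\cap x$ and $w\cap y$ are distinct hyperplanes of $w$, so $w\subset B$. The descriptions of $N^B$ follow from Lemma \ref{lines}. In the ordinary and symplectic cases $N_A$ is $\PP(V/A)$, respectively $\PP(A^\perp/A)$. In the orthogonal case $N_A$ consists of the isotropic $w$ with $A\subset w\subset B^\perp$. It is therefore a quadric of rank $d-2$ with vertex $\ell$ in $\PP(B^\perp/A)=\PP^{d-1}$. Two of its points are collinear only if they are orthogonal.

(ii) We claim that $N$ is the union of the spaces $\PP_z$, where $z$ runs over the $\PP^1$ of subspaces in $GO^-(k,V)$ containing $A$. Each such $\PP_z$ contains $\ell$, and hence lies in $N$. Conversely, let $w\in N\setminus\ell$, so that $A\not\subset w$. Then $w\cap x$ and $w\cap y$ are distinct subspaces of dimension $k-2$. Their sum $H\subset w$ has dimension at least $k-1$ and is orthogonal to $A$. So $z=H+A$ is isotropic and is not contained in $w$. It follows that $\dim z=k$ and $\dim(z\cap w)=k-1$, which proves the claim.

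Thus $N$ is the image of a $\PP^{k-1}$-bundle over $\PP^1$, and contains a $\PP^{k-1}$. Finally, choose a hyperbolic basis in which $x=\langle e_1,\dots,e_k\rangle$ and $y=x_{12}$, where $x_{ij}$ is obtained from $x$ by replacing $e_i,e_j$ with $f_i,f_j$. Then $x_{13}$ and $x_{24}$ lie in $N$ and are not collinear.
\end{proof}

\begin{lemma}\label{distinct}
No two of the standard ind-Grassmannians are isomorphic.
\end{lemma}

\begin{proof}
A line on $\bX=\varinjlim X_m$ means a line on some $X_m$. A subset $Z\subset\bX$ is closed if every $Z\cap X_m$ is closed, and then $\dim Z=\sup\dim(Z\cap X_m)$. An isomorphism $\varinjlim X_m\to\varinjlim Y_n$ of linear ind-Grassmannians preserves closed sets and their dimensions. It also preserves lines. Indeed, together with its inverse it gives morphisms $X_m\to Y_n\to X_{m'}$ whose composition is the inclusion. They act on the Picard groups by non-negative integers with product $1$, so both are linear.

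Call a set \textit{flat} if any two of its points are collinear. We record the irreducible components of $N(x,y)\subset\bX$, writing $P^r$ for a flat component of dimension $r$ and $C^r$ for a non-flat one. The collection of lists obtained, as $(x,y)$ runs over the pairs of distinct collinear points, is an invariant of $\bX$.

The sets $N$, $N_A$ and $N^B$ of Lemma \ref{neighbours} are the preimages, under any standard extension, of the corresponding sets in the target. Since an increasing union of irreducible sets is irreducible, that lemma gives the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|l}
\bX & & \text{components of }N(x,y)\\ \hline
\bX_{\mathrm A}(1,\infty) & & (P^\infty)\\
\bX_{\mathrm A}(\kappa,\infty), & \kappa\ge2 & (P^\kappa,P^\infty)\\
\bX_{\mathrm S}(\infty,0) & & (P^1)\\
\bX_{\mathrm S}(\kappa,\delta), & \kappa\ge2,\ \delta\ge2 & (P^{\delta+1})\text{ or }(P^\kappa,P^{\delta+1});\text{ both occur}\\
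\bX_{\mathrm O}(1,\infty) & & (C^\infty)\\
\bX_{\mathrm O}(\infty,3) & & (P^\infty)\\
\bX_{\mathrm O}(\infty,4) & & (P^\infty,P^2,P^2)\\
\bX_{\mathrm O}(\kappa,\delta), & \kappa\ge2,\ \delta\ge5 & (P^\kappa,C^{\delta-2})\\
\bX_{\mathrm{spinor}}(\infty,0) & & (C^\infty)
\end{array}
$$
Within each row the invariant determines $\kappa$ and $\delta$. It also separates the rows, except for two pairs:
$$
\bX_{\mathrm A}(1,\infty)\ \text{and}\ \bX_{\mathrm O}(\infty,3),\qquad
\bX_{\mathrm O}(1,\infty)\ \text{and}\ \bX_{\mathrm{spinor}}(\infty,0).
$$
The first member of each pair is an infinite projective space or quadric, in which any two points are collinear with a common point. In the second member there are points $x,y$ with $\dim x/(x\cap y)>4$, and no point is collinear with both of them.
\end{proof}

\end{document}
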